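# Next-to-Leading Order QCD corrections for $B^0\overline{B^0}$-mixing with an extended Higgs sector: all operators and large $\tan\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-loop QCD matching conditions for all eight $\Delta B=2$ operators generated by box diagrams with charged Higgs bosons. The result holds for any number of Higgs doublets, arbitrary up-type Yukawa matrices and flavour-diagonal down-type Yukawa matrices. Its mass dependence is given in closed form. To our knowledge, the Next-to-Leading Order (NLO) term was previously known only for the Standard Model operator. As a special case we obtain the NLO result for Model II at large $\tan\beta$. In the left-right sector the gluon corrections generate a scalar coefficient of about $-0.3$ times the leading vector coefficient. As tests, we recover known two-loop functions and the abelian part of a two-loop anomalous dimension.

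PACS-numbers: 12.15.Ff; 12.38.Bx; 12.60.Fr

Key-words: Mixing; 2HDM; Wilson coefficients; QCD corrections

## 1 Introduction

The mass differences of the neutral $B$-mesons are precisely measured, and in the Standard Model (SM) they arise only at loop level. Charged Higgs bosons enter the box diagrams on the same footing as the $W$, so these observables constrain any extension of the Higgs sector.

The NLO QCD corrections were calculated for the SM by Buras, Jamin and Weisz [1], and for the Two Higgs Doublet Model (2HDM) by Urban, Krauss, Jentschura and Soff [2]. Ref. [2] keeps only the top Yukawa coupling. This leaves a single operator and excludes Model II at large $\tan\beta$, a case postponed there.

The other operators have since been matched at Leading Order (LO) in Model II [3,4], in aligned models [5,6] and for general couplings [7]. Their two-loop anomalous dimensions are known [8,9]. NLO matching conditions beyond the SM operator exist for gluino boxes [10], tree-level exchanges [11] and leptoquarks [12], and in part for left-right models [13]. We are not aware of such a calculation for charged Higgs boxes. Without it, the scheme and scale dependence of the NLO running does not cancel. We supply it here.

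The charged interactions are
$$
\mathcal L=\frac{g}{\sqrt2}V_{iq}\,\bar u_i\gamma^\mu P_Lq\,W^+_\mu+\sum_\phi\bar u_i\left(L^\phi_{iq}P_L+R^\phi_{iq}P_R\right)q\,\phi^++{\rm h.c.}\tag{1}
$$
We use the Feynman–'t Hooft gauge. The colourless scalars $\phi$ then include the Goldstone boson $G$, with $L^G_{iq}=g\,m_iV_{iq}/(\sqrt2m_W)$ and $R^G=0$. External masses and momenta are neglected, but the couplings $R^\phi$ of the physical scalars are kept.

We assume that $V^\dagger R^\phi$ is diagonal, so that neutral scalars do not change down-type flavour at tree level. The $L^\phi$ are arbitrary. For $B_s$-mixing, replace $d$ by $s$.

We write $H_{\rm eff}=\sum C_kQ_k$ in the basis of [9], with $\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and $\Gamma\otimes\Gamma'=(\bar d\,\Gamma b)(\bar d\,\Gamma'b)$:
$$
\begin{aligned}
&Q^{VLL}=\gamma_\mu P_L\otimes\gamma^\mu P_L,\qquad Q_1^{LR}=\gamma_\mu P_L\otimes\gamma^\mu P_R,\qquad Q_2^{LR}=P_L\otimes P_R,\\
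&Q_1^{SLL}=P_L\otimes P_L,\qquad Q_2^{SLL}=\sigma_{\mu\nu}P_L\otimes\sigma^{\mu\nu}P_L .
\end{aligned}\tag{2}
$$
The operators $Q^{VRR}$ and $Q^{SRR}_{1,2}$ follow from $P_L\to P_R$. The box with two $W$-bosons is unchanged by the extra scalars, and we take its coefficient $C_{WW}$ from [1,2].

We first recall the LO result, which fixes our notation. Loop momenta are Euclidean, and $\{\gamma_\mu,\gamma_\nu\}=-2\delta_{\mu\nu}$. Thus $\hat k=k_\mu\gamma_\mu$ satisfies $\hat k^2=-k^2$, and $\gamma_\mu\otimes\gamma_\mu=-\gamma_\mu\otimes\gamma^\mu$. The propagators are
$$
S(k)=\frac{m+\hat k}{k^2+m^2},\qquad\frac1{k^2+M^2},\qquad\frac{\delta_{\mu\nu}}{k^2+M^2}.
$$
With vertices read directly from (1), a diagram gives $-H_{\rm eff}$.

The first quark line contains $u_i$. It couples to $\phi$ or $W$ at the $b$-vertex and to $\phi'$ at the $d$-vertex. The second line contains $u_j$. We set $x=m_i^2$, $y=m_j^2$, $X=m_\phi^2$ or $m_W^2$, and $Y=m_{\phi'}^2$, and define
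$$
[f]_n=\int_0^\infty\frac{s^nf(s)\,ds}{(s+x)(s+y)(s+X)(s+Y)},\qquad I_n=[1]_n .\tag{3}
$$
The couplings occur in the combinations
$$
\begin{aligned}
v_L&=L^{\phi'*}_{id}L^\phi_{ib},&\rho_L&=m_iR^{\phi'*}_{id}L^\phi_{ib},&\omega_L&=\tfrac12g^2V_{ib}V^*_{jd}\,m_im_jL^{\phi'*}_{id}L^{\phi'}_{jb},\\
v_R&=R^{\phi'*}_{id}R^\phi_{ib},&\rho_R&=m_iL^{\phi'*}_{id}R^\phi_{ib},&\omega_R&=\tfrac12g^2V_{ib}V^*_{jd}\,R^{\phi'*}_{id}R^{\phi'}_{jb}.
\end{aligned}\tag{4}
$$
A prime on $v$ or $\rho$ means $i\to j$ and $\phi\leftrightarrow\phi'$. Sums over $i,j$ and the scalars are understood throughout, and $X=m_W^2$ in terms containing $\omega$. Apart from $C_{WW}$,
$$
\begin{aligned}
16\pi^2H^{(0)}_{\rm eff}={}&\tfrac18I_2\left(v_Lv_L'Q^{VLL}+v_Rv_R'Q^{VRR}+2v_Lv_R'Q_1^{LR}\right)\\
&-\tfrac12I_1\left(\rho_L\rho_L'Q_1^{SLL}+\rho_R\rho_R'Q_1^{SRR}+2\rho_L\rho_R'Q_2^{LR}\right)\\
&+\omega_LI_1Q^{VLL}-\omega_RI_2Q_2^{LR}.
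\end{aligned}\tag{5}
$$

## 2 Explicit QCD-Corrections

Let $a_s=\alpha_s/4\pi$. A gluon with both ends on one quark line gives the singlet structure $C_F\,\mathbf 1\otimes\mathbf 1$. A gluon joining the two lines gives the octet structure $T^a\otimes T^a$.

The only other diagrams of this order are double penguins. They are one-gluon reducible, and the effective theory reproduces them by two $\Delta B=1$ insertions. They do not contribute to the $C_k$.

We use the Feynman gauge for the gluon and, as in [10,12], a gluon mass $\lambda$ as infrared regulator. Ultraviolet divergences occur only in one-loop self-energy and vertex subdiagrams. We subtract these in the $\overline{\rm MS}$ scheme, with $D=4-2\epsilon$ and anticommuting $\gamma_5$. The remaining integrations converge and can be done in four dimensions. External self-energies cancel in the matching and are omitted.

### 2.1 Angular integrals

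We integrate over angles first, as in the Gegenbauer method [14]. The loop momenta are $k$ and $l$, and the gluon carries $q=l-k$. Put
$$
s=k^2,\quad t=l^2,\quad w=q^2,\qquad h=\max(s,t),\quad u=\min(s,t),\quad\Delta=h-u .
$$
The components along $q$ are $k_\parallel=(t-s-w)/(2\sqrt w)$ and $l_\parallel=k_\parallel+\sqrt w$. Both momenta have the same transverse part $p$, with $p^2=s-k_\parallel^2$.

The averages over the angle between $k$ and $l$ are $\langle w\rangle=h+u$, $\langle w^{-1}\rangle=1/h$, $\langle w^{-2}\rangle=1/(h\Delta)$ and $\langle w^{-3}\rangle=1/\Delta^3$. They imply
$$
\langle p^2\rangle=\frac{u(3h-u)}{4h},\quad
\Big\langle\frac{p^2}w\Big\rangle=\frac{3u}{4h},\quad
\Big\langle\frac{p^2}{w^2}\Big\rangle=\frac{3u}{4h\Delta},\quad
\Big\langle\frac{k_\parallel^2l_\parallel^2}w\Big\rangle=\frac{u(2h-u)}{8h}.\tag{6}
$$

The poles at $\Delta=0$ are the infrared divergences. They are logarithmic, so for $\lambda\to0$ the gluon mass is equivalent to the cut $w>\lambda^2$.

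Near $q=0$ we have $\Delta^2\simeq4sw\cos^2\theta$, where $\theta$ is the angle between $k$ and $q$. The mean of
$$
\ln(4\cos^2\theta)=2\sum_{n\ge1}\frac{(-1)^{n+1}}n\cos2n\theta
$$
is $-1$ with weight $\sin^2\theta$ and $-3/2$ with weight $\sin^4\theta$. The regulator is therefore equivalent to a cut $\Delta>\delta$, where
$$
\delta^2=s\lambda^2e^{-1}\ \text{ in }\langle w^{-2}\rangle,\qquad
\delta^2=s\lambda^2e^{-3/2}\ \text{ in }\langle p^2w^{-2}\rangle .\tag{7}
$$

### 2.2 Singlet diagrams

Define $z=x/s$ and
$$
\ell_x=\ln\Big(1+\frac sx\Big),\quad\ell_s=\ln\frac{\mu^2}{s+x},\quad\ell_\lambda=\ln\frac{\mu^2}{\lambda^2},\quad
M_1=1-z\ell_x,\quad M_2=\tfrac12-zM_1 .
$$
Let $\int_qf$ denote $\pi^{-2}\int d^Dq\,f/(t+x)$ in $\overline{\rm MS}$ normalization. We need four standard one-loop integrals, and two infrared divergent ones that follow from (6) and (7):
$$
\begin{aligned}
\int_q\frac1w&=\frac1\epsilon+\ell_s+1+M_1,&
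\int_q\frac{l_\mu}w&=\frac{k_\mu}2\Big(\frac1\epsilon+\ell_s+\frac32+M_2\Big),\\
\int_q\frac{q_\mu}{w^2}&=-\frac{k_\mu}sM_1,&
\int_q\frac{q_\mu q_\nu}{w^2}&=\frac{\delta_{\mu\nu}}4\Big(\frac1\epsilon+\ell_s+\frac32+M_2\Big)+\frac{k_\mu k_\nu}s(M_1-M_2),\\
\int_q\frac1{w^2}&=\frac{\ell_\lambda-\ell_s+M_1}{s+x},&
\int_q\frac{p^2}{w^2}&=\frac{3s}4\,\frac{\ell_\lambda-\ell_s+M_2}{s+x}.
\end{aligned}\tag{8}
$$
In units of $a_sC_F$, the subtracted self-energy, scalar vertex and $W$-vertex are
$$
\begin{aligned}
\int_q\frac{\gamma_\mu(m_i+\hat l)\gamma_\mu}w&\to\sigma_V\hat k-\sigma_Sm_i,\\
\int_q\frac{\gamma_\mu(m_i+\hat l)\hat q\gamma_\mu}{w^2}&\to4\ell_s+2-\frac{2M_1}sm_i\hat k,\\
\int_q\frac{\gamma_\mu(m_i+\hat l)\gamma_\nu\hat q\gamma_\mu}{w^2}&\to\big(\ell_s-\tfrac12+M_2\big)\gamma_\nu-\frac{2M_2}s\hat k\gamma_\nu\hat k-\frac{4M_1}sm_ik_\nu ,
\end{aligned}\tag{9}
$$
where $\sigma_V=\ell_s+\frac12+M_2$ and $\sigma_S=4\ell_s+2+4M_1$.

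At LO a quark line has one of four numerators: $\hat k$, $m_i$, $m_i\gamma_\nu$ or $\hat k\gamma_\nu$. In the third case the angular average replaces $k_\nu\hat k$ by $s\gamma_\nu/4$. In the fourth case the two lines have opposite chirality, so their $\sigma_{\mu\nu}$ parts average to zero. Only the scalar part of the line, contracted with $k_\nu$, then contributes.

Each correction is thus a multiple of the LO line. For the gluon spanning both vertices, the multiples in the four cases are $s+x$ times
$$
\frac2s\int_q\frac{2p^2-k\cdot l}{w^2},\qquad4\int_q\frac1{w^2},\qquad\int_q\frac1{w^2},\qquad\frac4s\int_q\frac{k\cdot l}{w^2}.
$$
Table 1 collects all contributions, with $\bar\sigma=2x(\sigma_S-\sigma_V)/(s+x)$. A line with the $W$ at the outgoing vertex has the reversed string of Dirac matrices and the same factors.

| Line | Self-energy | Both vertices | Spanning gluon |
|---|---|---|---|
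| $\hat k$ | $-\sigma_V-\bar\sigma$ | $8\ell_s+2+4M_2$ | $\ell_\lambda-\ell_s+1+M_2$ |
| $m_i$ | $\sigma_S-2\sigma_V-\bar\sigma$ | $8\ell_s+4+4M_1$ | $4(\ell_\lambda-\ell_s+M_1)$ |
| $m_i\gamma_\nu$ | $\sigma_S-2\sigma_V-\bar\sigma$ | $5\ell_s+\frac32+M_1$ | $\ell_\lambda-\ell_s+M_1$ |
| $\hat k\gamma_\nu$ | $-\sigma_V-\bar\sigma$ | $5\ell_s+\frac52+M_2$ | $4(\ell_\lambda-\ell_s+M_2)-2$ |

*Table 1: Relative corrections to one quark line, in units of $a_sC_F$.*

### 2.3 Octet diagrams

The bosons with squared masses $X$ and $Y$ now carry momenta $k$ and $l$. The nine diagrams sum to a product of two tree amplitudes. With weak vertices $\Gamma,\bar\Gamma$ and $S_0(q)=\hat q/w$, the first line is
$$
U_\mu=\bar\Gamma S(l)\Gamma S_0(q)\gamma_\mu+\bar\Gamma S(l)\gamma_\mu S(k)\Gamma+\gamma_\mu S_0(-q)\bar\Gamma S(k)\Gamma .\tag{10}
$$
The second line has $k\leftrightarrow l$ and $x\to y$.

From $S(l)\hat qS(k)=S(l)-S(k)$ we get $q_\mu U_\mu=0$. The sum is therefore independent of the gluon gauge, and only the three directions $r$ transverse to $q$ contribute. For these directions,
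$$
S_0(q)\gamma_r=\gamma_rS_0(-q)\equiv e_r,\qquad\hat l\gamma_r+\gamma_r\hat k=we_r-2p_r .
$$
We also use $tk_\parallel-sl_\parallel=\sqrt w\,(k_\parallel l_\parallel-p^2)$.

Put $\bar U=(s+x)(t+x)U$ and $N_x=s+t+w+2x$, and suppress the chiral projectors. For two scalar vertices, (10) becomes
$$
\bar U_r=m_i(N_xe_r-2p_r)+2k_\parallel l_\parallel\gamma_r-2p_r\Big(\frac{t-s}w\hat q+\hat p\Big)+\frac{N_x}2\{\hat p,e_r\}.\tag{11}
$$
For $\Gamma=\gamma_\nu P_L$ and $\bar\Gamma=P_R$,
$$
\bar U_{r\nu}=m_i\Big(\frac{N_x}2\{\gamma_\nu,e_r\}-l\cdot q\,[\gamma_\nu,e_r]-2p_r\gamma_\nu\Big).\tag{12}
$$
For $\Gamma=\gamma_\nu P_L$ and $\bar\Gamma=P_L$ we again need only the scalar part,
$$
\bar U_{r\nu}\to2p_rl_\nu-\frac{N_x-2w}w\,(l\cdot q\,\delta_{r\nu}-p_rq_\nu)\pm\frac{N_x}w\varepsilon_{\mu r\sigma\nu}l_\mu k_\sigma .\tag{13}
$$
On the second line, the terms containing $N$ change sign in (11) and (12), and the $\varepsilon$-term changes sign in (13).

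Next we average over common rotations of $k$ and $l$. For fixed orthogonal directions, the tensor square of a product of one, two or three $\gamma$-matrices becomes, respectively,
$$
\tfrac14\gamma_\mu\otimes\gamma_\mu,\qquad\tfrac1{12}\sigma_{\mu\nu}\otimes\sigma_{\mu\nu},\qquad\tfrac\chi4\gamma_\mu\otimes\gamma_\mu .
$$
Here $\chi=+1$ for equal and $\chi=-1$ for opposite chiralities. The products of the two lines, labelled by their couplings, are
$$
\begin{aligned}
vv':\quad&\Big[4st+8k_\parallel^2l_\parallel^2-2\chi N_xN_y\frac{p^2}w\Big]\tfrac14\gamma_\mu\otimes\gamma_\mu,\\
\rho\rho':\quad&\big[4p^2\big]\,1\otimes1+\Big[-\frac{N_xN_y}{4w}\Big]\sigma_{\mu\nu}\otimes\sigma_{\mu\nu},\\
\omega_L:\quad&\Big[6t-2p^2-\frac{3N_xN_y}{2w}\Big]\gamma_\mu\otimes\gamma_\mu,\\
\omega_R:\quad&\Big[4tp^2+(3t-2p^2)\frac{(N_x-2w)(N_y-2w)}w-2N_xN_y\frac{p^2}w\Big]1\otimes1 .
\end{aligned}\tag{14}
$$
The tensor structure vanishes for opposite chiralities.

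The octet amplitude follows from (5) by replacing $I_n$ with
$$
a_s\,T^a\otimes T^a\int_0^\infty\!ds\int_0^\infty\!dt\;\varphi_X(s)\varphi_Y(t)\,K,\qquad
\varphi_X(s)=\frac1{(s+x)(s+y)(s+X)},\tag{15}
$$
where $K=st\langle[\dots]/w\rangle$ for each bracket in (14).

Let $E$ and $E_\perp$ denote $(h+x)(h+y)/\Delta$ with the first and second cut of (7). Since $N_x=2(h+x)-\Delta+w$, the averages of Section 2.1 give
$$
st\Big\langle\frac{N_xN_y}{w^2}\Big\rangle=u^2+4uE,\qquad
st\Big\langle\frac{N_xN_y\,p^2}{w^2}\Big\rangle=\frac{u^3}2+3u^2E_\perp .
$$
The five brackets of (14) then yield, in order,
$$
\begin{aligned}
K_\chi&=6hu^2-u^3-\chi\,(u^3+6u^2E_\perp),\\
K_S&=3u^2,\qquad K_T=-\tfrac14u^2-uE,\\
K_{WV}&=6tu-3u^2-6uE,\\
K_{WS}&=12u^2(E-E_\perp)+\begin{cases}s\,[\,3(s+2x)(s+2y)+s^2\,],&t>s,\\-2t^2\,[\,3s+t+3x+3y\,],&t<s.\end{cases}
\end{aligned}\tag{16}
$$

In the singular terms, $(h+x)(h+y)$ cancels two propagators, and the $h$-integration is elementary:
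$$
\iint\varphi_X\varphi_Y\,u^nE=[\Lambda+\ell_\lambda+1]_n,\qquad
\iint\varphi_X\varphi_Y\,u^nE_\perp=[\Lambda+\ell_\lambda+\tfrac32]_n,\tag{17}
$$
with $\Lambda=\ln\frac{(s+X)(s+Y)}{s\mu^2}$. In particular, the term $E-E_\perp$ in $K_{WS}$, which is supported at $s=t$, contributes $-6I_2$.

All other terms reduce to
$$
J_{mn}=\int_0^\infty\!dh\int_0^h\!du\;h^mu^n\varphi_X(h)\varphi_Y(u),\qquad
\tilde J_{mn}=J_{mn}\big|_{X\leftrightarrow Y},\qquad J^+_{mn}=J_{mn}+\tilde J_{mn}.\tag{18}
$$
Appendix A.1 expresses these integrals through dilogarithms.

## 3 Matching and running

In the effective theory, every one-loop diagram equals $\frac14a_s(1/\epsilon+\ell_\lambda+\frac32)$ times a colour factor and a Dirac structure. On a vector or scalar line the latter is $(D-2)^2$ or $D^2$ times the tree structure. The four octet diagrams together give $-\{\Gamma,\sigma_{\mu\nu}\}\otimes\{\Gamma',\sigma_{\mu\nu}\}$.

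We use the NDR scheme of [9]. Up to its evanescent operators, the tensor square of three antisymmetrized $\gamma$-matrices is $(6+2\epsilon)Q^{VLL}$ or $(-6+10\epsilon)Q_1^{LR}$, and $\sigma_{\mu\nu}P_L\otimes\sigma^{\mu\nu}P_R=6\epsilon\,Q_2^{LR}$. With a gluon mass, renormalized evanescent operators have vanishing matrix elements.

The singlet correction is then $a_sC_F(\ell_\lambda-\frac12)$ per vector line and $a_sC_F(4\ell_\lambda+2)$ per scalar line. The octet corrections, in units of $a_sT^a\otimes T^a$, are
$$
\begin{aligned}
Q^{VLL}&\to-(6\ell_\lambda+11)\,Q^{VLL},&Q_1^{LR}&\to(6\ell_\lambda-1)\,Q_1^{LR},\\
Q_1^{SLL}&\to-(\ell_\lambda+\tfrac32)\,Q_2^{SLL},&Q_2^{LR}&\to-6\,Q_2^{LR}.
\end{aligned}\tag{19}
$$
After a change of basis, these agree with the matrix in Eq. (26) of [12].

We subtract them from the amplitudes of Section 2, and $\ell_\lambda$ cancels in every structure. With $\kappa=4+3\ln(\mu^2/x)$, the four rows of Table 1 give
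$$
\begin{aligned}
f_V(x)&=\frac{2\kappa s}{s+x}-3-6z-6(1-z-z^2)\,\ell_x,\\
f_S(x)&=\frac{2\kappa s}{s+x}+6-6(1+z)\,\ell_x,\\
g_V(x)&=\frac{2\kappa s}{s+x}-6\,\ell_x,\\
g_S(x)&=-z\,f_S(x).
\end{aligned}\tag{20}
$$
For a massless quark only $f_V(0)=5+6\ln(\mu^2/s)$ and $g_S(0)=0$ are needed. The LO and singlet terms combine into
$$
\begin{aligned}
F_V&=I_2+a_sC_F[f_V(x)+f_V(y)]_2,&G_V&=I_1+a_sC_F[g_V(x)+g_V(y)]_1,\\
F_S&=I_1+a_sC_F[f_S(x)+f_S(y)]_1,&G_S&=I_2+a_sC_F[g_S(x)+g_S(y)]_2 .
\end{aligned}\tag{21}
$$
The octet functions follow from (16)–(19):
$$
\begin{aligned}
O_+&=6J^+_{12}-2J^+_{03}-[6\Lambda-2]_2,\\
O_-&=6J^+_{12}+[6\Lambda+10]_2,\\
O_S&=3J^+_{02},\qquad O_T=-\tfrac14J^+_{02}-[\Lambda-\tfrac12]_1,\qquad O_{LR}=3J^+_{02}+6I_1,\\
O_{WV}&=3J_{02}-3\tilde J_{02}+6\tilde J_{11}-[6\Lambda-5]_1,\\
O_{WS}&=4\tilde J_{03}-2J_{03}-6J_{12}+6(x+y)(\tilde J_{02}-J_{02})+12xy\,\tilde J_{01}.
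\end{aligned}\tag{22}
$$

For three colours $C_F=4/3$. By the Fierz identities, inserting $T^a\otimes T^a$ into the five operators of (2) gives, in order,
$$
\tfrac13Q^{VLL},\quad-\tfrac16Q_1^{LR}-Q_2^{LR},\quad-\tfrac14Q_1^{LR}-\tfrac16Q_2^{LR},\quad-\tfrac5{12}Q_1^{SLL}+\tfrac1{16}Q_2^{SLL},\quad3Q_1^{SLL}+\tfrac1{12}Q_2^{SLL}.
$$
This leads to our main result:
$$
\boxed{\begin{aligned}
16\pi^2C^{VLL}&=16\pi^2C_{WW}+\tfrac18v_Lv_L'\big(F_V+\tfrac{a_s}3O_+\big)+\omega_L\big(G_V+\tfrac{a_s}3O_{WV}\big),\\
16\pi^2C^{VRR}&=\tfrac18v_Rv_R'\big(F_V+\tfrac{a_s}3O_+\big),\\
16\pi^2C_1^{LR}&=\tfrac14v_Lv_R'\big(F_V-\tfrac{a_s}6O_-\big)+\tfrac{a_s}4\big(\rho_L\rho_R'O_{LR}+\omega_RO_{WS}\big),\\
16\pi^2C_2^{LR}&=-\rho_L\rho_R'\big(F_S-\tfrac{a_s}6O_{LR}\big)-\omega_R\big(G_S-\tfrac{a_s}6O_{WS}\big)-\tfrac{a_s}4v_Lv_R'O_-,\\
16\pi^2C_1^{SLL}&=-\tfrac12\rho_L\rho_L'\big(F_S-\tfrac{5a_s}{12}O_S+3a_sO_T\big),\\
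16\pi^2C_2^{SLL}&=-\tfrac12\rho_L\rho_L'\,a_s\big(\tfrac1{16}O_S+\tfrac1{12}O_T\big).
\end{aligned}}\tag{23}
$$
The coefficients $C^{SRR}_{1,2}$ follow from $\rho_L\rho_L'\to\rho_R\rho_R'$. Quark masses and Yukawa couplings are $\overline{\rm MS}$ parameters at the matching scale $\mu$.

The result passes four further tests.

**Scale dependence.** Masses and Yukawa couplings obey $d\ln m/d\ln\mu^2=-3C_Fa_s$. Together with the logarithms in (20), this gives a total derivative of zero for a vector line and $-3C_Fa_s$ for a scalar line. Adding the $\mu$-dependence of $\Lambda$, we find $\gamma^{(0)}=4$ for $Q^{VLL}$. For $Q_1^{LR}$, $Q_2^{LR}$ and $Q_1^{SLL}$ we find the rows $(2,12)$, $(0,-16)$ and $(-10,\frac16)$. These are the anomalous dimensions of [9].

**Known two-loop functions.** For $x=y$ and $X=Y$, the terms of $C^{VLL}$ reproduce the functions $\Phi\Phi^{(1,8)}$ and $W\Phi^{(1,8)}$ of [2] for all $x$. The details are in Appendix A.2. This comparison involves every average in (6), both cuts in (7) and all subdiagrams in (9).

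**Electroweak gauge invariance.** Contracting a $W$-vertex with $k_\nu$ and using $S(k)\hat k=m_iS(k)-1$ gives $m_i$ times a scalar vertex, plus a contact term independent of $m_i$. The relation $g_S=-zf_S$, obtained above from separate diagrams, is this Ward identity at order $\alpha_s$. In an $R_\xi$ gauge, the scalar-vertex terms cancel the $\xi$-dependence of the Goldstone box. The contact terms multiply $(V^\dagger R^{\phi'})_{db}$ or $(R^{\phi'\dagger}V)_{db}$ and vanish.

**Two-loop anomalous dimension.** This tests the new kernel $K_{WS}$. Let a heavy scalar generate $Q_2^{LR}$ at tree level in an abelian theory without fermion loops. Consider two gauge bosons exchanged between the lines, one of them with squared mass $X\ll Y$. That boson can be attached in four ways. By charge conjugation of either line, each gives (15) with $K_{WS}$ at $x=y=0$.

The regions $t>s$, $t<s$ and $t=s$ contribute $4$, $-7$ and $-6$ times $\ln(Y/X)/Y$. With a factor $\frac12$ for identical bosons, the relative correction is $-18a_s^2\ln(Y/X)$. It contributes $36$ to $\gamma^{(1)}$.

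Diagrams with one boson between the lines cancel in pairs. Those with none give $-6$, from the two-loop running of two scalar currents. The sum is $30$. Multiplied by $(-1/2N_c)^2$, it equals the term $15/(2N_c^2)$ of $\gamma_{22}^{(1)LR}$ in Eq. (2.24) of [9].

The evolution to $\mu_b\approx m_b$ is standard. With $\hat G=\gamma^{(0)T}/2\beta_0$,
$$
\begin{aligned}
\vec C(\mu_b)&=\big(1-a_s(\mu_b)Z\big)\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_b)}\right]^{\hat G}\big(1+a_s(\mu)Z\big)\,\vec C(\mu),\\
Z+[\hat G,Z]&=\frac{\gamma^{(1)T}}{2\beta_0}-\frac{\beta_1}{\beta_0}\hat G .
\end{aligned}\tag{24}
$$
The matrices $\gamma^{(1)}$ are Eqs. (2.20), (2.21) and (2.24) of [9]. Explicit evolution factors in this scheme are given in [15].

Two insertions of the $\Delta B=1$ chromomagnetic operator form a separate, non-local contribution to the mixing amplitude, which we do not evaluate. It is of relative order $\alpha_s$ when the products $\rho_{L,R}$ with $\phi=\phi'$ are sizeable. In Model II these products have no $\tan\beta$ enhancement, and the contribution is negligible.

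## 4 Results

### 4.1 Model II at large $\tan\beta$

Here $L^H=\cot\beta\,L^G$ and $R^H_{iq}=g\,m_q\tan\beta\,V_{iq}/(\sqrt2m_W)$. Each Higgs propagator joins a $b$-vertex to a $d$-vertex, so positive powers of $\tan\beta$ occur only through $m_bm_d\tan^2\beta$.

The terms without $R^H$ are those of [2]. The $\tan^4\beta$ term is $C^{VRR}$ in (23). Terms containing both $L^H$ and $R^H$ are of the same order as the neglected $m_b^2/m_W^2$ effects.

The $\tan^2\beta$ term comes from the $GH$ and $WH$ boxes. We measure masses in units of $m_t$ and put
$$
a=\frac{m_W^2}{m_t^2},\qquad c=\frac{m_H^2}{m_t^2},\qquad\bar a=a-1,\qquad\bar c=c-1 .
$$
With $m_u=m_c=0$ and CKM unitarity, (23) gives
$$
C_2^{LR}=-\mathcal N\Big[F_0+a_s\Big(\frac43F_1-\frac16F_8\Big)\Big],\qquad
C_1^{LR}=\mathcal N\,\frac{a_s}4F_8,\tag{25}
$$
where $\mathcal N=G_F^2(V_{tb}V_{td}^*)^2\,m_bm_d\tan^2\beta/(2\pi^2)$.

For the singlet part, $g_S=-zf_S$ turns the GIM difference on one line into
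$$
\frac{1+a_sC_Fg_S}{s+1}-\frac1s=-\frac{1+a_sC_Ff_S}{s(s+1)} .
$$
The $WH$ and $GH$ integrands are then in the ratio $a:s$, and the $W$-propagator cancels in their sum. Hence
$$
\begin{aligned}
F_0&=\int_0^\infty\frac{ds}{(s+1)^2(s+c)}=\frac1{\bar c}-\frac{\ln c}{\bar c^2},\\
F_1&=\int_0^\infty\frac{2f_S\,ds}{(s+1)^2(s+c)}
=\frac{2\kappa\,(2cF_0-1)}{\bar c}+12F_0-\frac{2\pi^2}c-\frac{12\,{\rm Li}_2(1-c)}{c\,\bar c}.
\end{aligned}\tag{26}
$$
$F_0$ is the known LO function [3,4]. The octet function $F_8$ is given in Appendix A.3.

For a heavy Higgs boson, $cF_0\to1$ and $cF_1\to20-2\pi^2+6\ln(\mu^2/m_t^2)$, while
$$
\begin{aligned}
cF_8\to{}&\frac{2\pi^2}3(2a^2-a-2)+\frac{a(7+10a-8a^2)}{\bar a^2}\ln a\\
&+\frac{4a^2(3-2a)\,{\rm Li}_2(1-1/a)-2\,{\rm Li}_2(1-a)-8a^2+17a-18}{\bar a}.
\end{aligned}\tag{27}
$$
No $\ln m_H$ survives at leading power, so $\mu\approx m_t$ remains the appropriate scale for this term.

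Write $C_2^{LR}=-\mathcal NF_0(1+a_s\delta_2)$ and $C_1^{LR}=-\mathcal NF_0\,a_s\delta_1$. Table 2 evaluates the closed forms for $m_t=2m_W$.

| $m_H/m_t$ | $\delta_2$ | $\delta_1$ |
|---|---|---|
| $2$ | $2.1+6.5\ln(\mu^2/m_t^2)$ | $-0.40$ |
| $4$ | $1.4+7.3\ln(\mu^2/m_t^2)$ | $-0.66$ |
| $\infty$ | $-0.3+8\ln(\mu^2/m_t^2)$ | $-0.92$ |

*Table 2: NLO corrections to the $\tan^2\beta$ term of Model II.*

For $\alpha_s=0.108$, changing $\mu$ by a factor of two shifts the LO prediction for this term by 8–10%. The logarithms in Table 2 cancel that shift. At $\mu=m_t$ the remaining correction to $C_2^{LR}$ is below 2%.

### 4.2 The left-right Higgs box

The correction is much larger for the term $v_Lv_R'$. This term matters when both couplings of one scalar are sizeable, as aligned models allow. Table 3 lists its loop functions.

| $(x,y)$ | $I_2$ | $[f_V(x)+f_V(y)]_2$ | $O_-$ |
|---|---|---|---|
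| $(1,1)$ | $\frac13$ | $-\frac{13}3$ | $\frac{67}6$ |
| $(1,0)$ | $\frac12$ | $\pi^2-\frac{77}6$ | $17$ |
| $(0,0)$ | $1$ | $10$ | $2\pi^2+22$ |

*Table 3: Loop functions for $X=Y=\mu^2=1$.*

In all three cases $O_-/I_2$ lies between 33 and 42. The two parts of $K_\chi$ largely cancel for equal chiralities, but they add for opposite ones.

Suppose $L^H$ couples only to the top quark. Since $\sum_jR^{H*}_{jd}R^H_{jb}=0$, the difference of the first two rows enters. At $m_H=m_t=\mu$ this box gives
$$
C_1^{LR}=C^{(0)}\Big[1+a_s\Big(8\pi^2-\frac{443}6\Big)\Big]\approx1.04\,C^{(0)},\qquad
C_2^{LR}=-35\,a_sC^{(0)}\approx-0.30\,C^{(0)},\tag{28}
$$
where $C^{(0)}$ is its LO coefficient. In the vacuum insertion approximation, the matrix elements of $Q_1^{LR}$ and $Q_2^{LR}$ have similar size and opposite sign. The NLO matching thus raises the contribution of this box by roughly a third.

## 5 Conclusions

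Equations (20)–(23) complete the order $\alpha_s$ matching of charged Higgs boxes onto $\Delta B=2$ operators, for models without tree-level flavour change in the down sector. They extend [2] from one operator to eight, and to unequal internal quark masses and any number of doublets. They can be combined directly with the known NLO running.

For Model II, the restriction $\tan\beta\ll m_t/m_b$ is removed, and the LO scale ambiguity of the $\tan^2\beta$ term cancels. For the left-right Higgs box the correction is about 30%.

We have not included higher orders in the weak couplings, such as neutral Higgs double penguins, and we have not resummed $\ln(m_H/m_t)$.

## Appendix A

### A.1 Special functions

Let ${\rm Li}_2(z)=-\int_0^zd\tau\,\ln(1-\tau)/\tau$. If $\mathcal R(s)=\sum_kr_k/(s+z_k)$ with $\sum_kr_k=0$, then
$$
\int_0^\infty\!\mathcal R\,ds=-\sum_kr_k\ln z_k,\qquad
\int_0^\infty\!\mathcal R\ln(s+z)\,ds=-\sum_kr_k\Big[{\rm Li}_2\Big(1-\frac z{z_k}\Big)+\frac12\ln^2z_k\Big].\tag{29}
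$$
To prove the second formula, cut off each term at large $s$, differentiate in $z$, and fix the constant at $z=z_k$. Multiple poles follow by differentiating in $z_k$. This evaluates every bracket $[\dots]_n$ in (21) and (22).

For the double integrals, introduce the divided difference
$$
\mathcal D^X_zf=\frac{f(X)}{(X-x)(X-y)}+\frac{f(x)}{(x-X)(x-y)}+\frac{f(y)}{(y-X)(y-x)} .
$$
For $m\le1$ and $n\le3$,
$$
\int_u^\infty h^m\varphi_X\,dh=-\mathcal D_z^X\big[(-z)^m\ln(u+z)\big],\qquad
u^n\varphi_Y(u)=\delta_{n3}+\mathcal D^Y_z\frac{(-z)^n}{u+z}.
$$
Now apply (29). The squared logarithms drop out because $\mathcal D$ annihilates linear functions. For all index pairs in (22),
$$
J_{mn}=(-1)^{m+n}\,\mathcal D^X_{z_1}\mathcal D^Y_{z_2}\Big[z_1^mz_2^n\,{\rm Li}_2\Big(1-\frac{z_1}{z_2}\Big)\Big]+\delta_{n3}\,\mathcal D^X_z[z\ln z].\tag{30}
$$
Equal or vanishing masses are obtained as limits.

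### A.2 Equal masses and comparison with the known NLO functions

Let $x=y$ and $X=Y=\mu^2=1$. Put $\bar x=x-1$, $A={\rm Li}_2(1-x)$ and $B={\rm Li}_2(1-1/x)$, so that $A+B=-\frac12\ln^2x$. Equations (29) and (30) give
$$
\begin{aligned}
I_1&=\frac{(x+1)\ln x}{\bar x^3}-\frac2{\bar x^2},\qquad
I_2=\frac{x+1}{\bar x^2}-\frac{2x\ln x}{\bar x^3},\qquad
J_{11}=\frac{(\bar x-\ln x)^2}{2\bar x^4},\\
J_{02}&=\frac{x(x-2)B-A}{\bar x^4}+\frac{\ln x}{\bar x^3}-\frac3{2\bar x^2},\qquad
J_{12}=\frac{A-x(x-2)B}{\bar x^4}+\frac x{2\bar x^2},\\
J_{03}&=\frac{A-x^2(2x-3)B}{\bar x^4}-\frac{2x\ln x}{\bar x^3}+\frac{7x-2}{2\bar x^2},\\
[\Lambda]_1&=\frac{(x+1)(B-A-\ln x)}{\bar x^3}-\frac2{\bar x^2},\qquad
[\Lambda]_2=\frac{2x(A-B)+x(x+1)\ln x}{\bar x^3}+\frac2{\bar x^2}.
\end{aligned}
$$
With $P=-\frac12\,dI_2/dx$, the singlet integrals are
$$
\begin{aligned}
[2f_V]_2&=4\kappa(I_2-xP)-6I_2-12xI_1-12\,\frac{x(x-3)B+(1+x-x^2)\ln x+x\bar x}{\bar x^3},\\
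[2f_S]_1&=4\kappa P+12I_1+12\,\frac{B-\ln x}{\bar x^2},\\
[2g_V]_1&=4\kappa P-12\,\frac{(x+1)B-\ln x-\bar x}{\bar x^3}.
\end{aligned}
$$
Comparing the coefficients of $A$, $B$, $\ln x$ and $1$ with Appendix A.2 of [2], one finds
$$
\begin{aligned}
[2f_V]_2&=\frac4{x^2}\Phi\Phi^{(1)}+3I_2,&O_+&=\frac4{x^2}\Phi\Phi^{(8)}+5I_2,\\
[2g_V]_1&=\frac1{x^2}W\Phi^{(1)}+3I_1,&O_{WV}&=\frac1{x^2}W\Phi^{(8)}+5I_1 .
\end{aligned}\tag{31}
$$
The constants 3 and 5 are the matching constants of [1,2].

### A.3 The octet function of Model II

In the notation of Section 4.1,
$$
F_8=O_{LR}+a\,\big[O_{WS}(1,1)-2O_{WS}(1,0)+O_{WS}(0,0)\big],
$$
where the arguments are $(x,y)$, and $X=a$, $Y=c$. Taking the GIM difference in (16) gives $F_8=6I_1+\iint\varphi_a(s)\varphi_c(t)K$ at $x=y=1$, with
$$
K=\begin{cases}
3s^2+4as\Big[1-\dfrac{s+1}t+\dfrac{(s+1)^2}{t^2}\Big],&t>s,\\[3mm]
3t^2-2a\Big[3s+t+6+\dfrac{(t+1)(3-t)}s+\dfrac{t(t+1)^2}{s^2}\Big],&t<s.
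\end{cases}
$$
In each region, expand in partial fractions of $h$ and $u$. By the argument of A.1, each product of fractions may be replaced by the entry below. Here $(X,Y)=(a,c)$ for $t<s$ and $(c,a)$ for $t>s$.

| | $\frac1{u+Y}$ | $\frac1{u+1}$ | $\frac1{(u+1)^2}$ | $1$ |
|---|---|---|---|---|
| $\frac1{h+X}$ | ${\rm Li}_2(1-\frac XY)$ | ${\rm Li}_2(1-X)$ | $-\frac{X\ln X}{X-1}$ | $X\ln X$ |
| $\frac1{h+1}$ | ${\rm Li}_2(1-\frac1Y)$ | $0$ | $-1$ | $0$ |
| $\frac1{(h+1)^2}$ | $\frac{\ln Y}{Y-1}$ | $1$ | $\frac12$ | $-1$ |
| $\frac1h$ | $\frac{\pi^2}6$ | $\frac{\pi^2}6$ | $0$ | $0$ |
| $\frac1{h^2}$ | $\frac{\ln Y}Y$ | $0$ | $-1$ | $-1$ |

A logarithmic divergence has been dropped in the last row. It multiplies the coefficient of $1/h^2$ at $u=0$, which vanishes. Summing the entries gives
$$
\begin{aligned}
F_8={}&\frac{\mathcal B}{\bar a^2\bar c^2}+\frac6{a-c}\Big(\frac{c\ln c}{\bar c^2}-\frac{a\ln a}{\bar a^2}\Big)
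+\frac{\pi^2}3\Big[1-2c-\frac ca+\frac{2a(2ac+a-c)}{c^2}\Big]\\
&-\Big[\frac{a(4a^2-2a-3)}{\bar a^2\bar c}+\frac{4a}c+\frac2{\bar a^2}\Big]\ln a
+\Big[\frac{c(2ac-4a+3)}{\bar a\bar c^2}+\frac{4a}{c\,\bar c^2}+2\Big]\ln c\\
&-\frac{(2a-3)^2+6}{\bar a\bar c}-\frac{4a}c+\frac{2(2a-1)}{\bar a},
\end{aligned}\tag{32}
$$
where
$$
\begin{aligned}
\mathcal B={}&\Big[6\bar a^2+c(c+2a-4)+\frac{2c\,\bar c^2}a\Big]{\rm Li}_2\Big(1-\frac ac\Big)-\frac{a^2}{c^2}(c-2\bar a)^2\,{\rm Li}_2\Big(1-\frac ca\Big)\\
&+\big[1-6\bar a^2-2c\bar a\big]{\rm Li}_2(1-a)+a^2\big[1+4\bar a(c-2)-4\bar a^2(2c-3)\big]{\rm Li}_2\Big(1-\frac1a\Big)\\
&+\Big[3\bar a^2+a^2-\frac{4a\bar a}c\Big]{\rm Li}_2(1-c)+c^2\big[2a^2(2c-5)-2a(3c-8)-3\big]{\rm Li}_2\Big(1-\frac1c\Big).
\end{aligned}
$$
The poles at $a=1$ and $c=1$ cancel. For $c\to\infty$ the terms of order $c$ and $c^0$ cancel as well, leaving (27).
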